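# Cycle-different Hamiltonian paths: sharp asymptotics for odd cycles and new exponents for even cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n(C_\ell)$ be the largest number of Hamiltonian paths of $K_n$ such that the union of any two contains a cycle of length $\ell$. For every fixed odd $\ell$, we prove that $H_n(C_\ell)$ is asymptotic to the number of balanced bipartitions of an $n$-set. This proves, in a sharper form, the conjecture of Kovács and Soltész that $H_n(C_\ell)=2^{n-o(n)}$. For even $\ell=2k$ the best known lower bound was $n^{n/k-o(n)}$. We raise the exponent $1/k$ to $1/2$ when $k$ is odd, and to $1/2-1/(2k-2)$ when $k\ge4$ is even.

## 1. Introduction

Throughout, $k$ is fixed, $n\to\infty$, and implied constants may depend on $k$. The function $H_n(C_\ell)$ is nondecreasing in $n$, since a new vertex can be appended to every path.

### Odd cycles

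The number of balanced bipartitions of $[n]$ is

$$
\operatorname{bip}(n)=\binom{n}{\lfloor n/2\rfloor}\quad(n\text{ odd}),\qquad \operatorname{bip}(n)=\frac12\binom n{n/2}\quad(n\text{ even}).
$$

Two Hamiltonian paths with the same bipartition have a bipartite union. Hence $H_n(C_{2k+1})\le\operatorname{bip}(n)$, as observed by Körner, Messuti and Simonyi [1].

Kovács and Soltész [2] proved that equality holds for triangles. For each longer odd cycle they conjectured that $H_n(C_{2k+1})=2^{n-o(n)}$, and even that equality holds for large $n$. In [3] they proved the first conjecture when $k$ is a power of two. For general $k$ they obtained the lower bound $(2-\varepsilon_k)^{n-o(n)}$, where $\varepsilon_k\to0$ as $k\to\infty$. Thus the exponential growth rate was unknown for $C_7$, and the order of magnitude was unknown for every odd cycle other than the triangle.

**Theorem 1.** For every fixed $k\ge2$,

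$$
\bigl(1-O(n^{-1/10})\bigr)\operatorname{bip}(n)\le H_n(C_{2k+1})\le\operatorname{bip}(n).
$$

### Even cycles

Cohen, Fachini and Körner [4] proved $H_n(C_4)\ge n^{n/2-o(n)}$, and Harcos and Soltész [6] proved the matching upper bound. For $k\ge3$ the best lower bound was $H_n(C_{2k})\ge n^{n/k-o(n)}$, due to Soltész [5]. The later papers [6, 7] improved only the upper bound for these cycles. We show that the exponent does not tend to zero with $k$.

**Theorem 2.** For every fixed $k\ge3$,

$$
H_n(C_{2k})\ge n^{\gamma_kn}e^{-O(n)},\qquad
\gamma_k=\begin{cases}\dfrac12&\text{if $k$ is odd},\\[2mm] \dfrac12-\dfrac1{2k-2}&\text{if $k$ is even}.\end{cases}
$$

This improves the exponent for every $k\ge3$. For example, it rises from $1/3$ to $1/2$ for $C_6$, and from $1/5$ to $1/2$ for $C_{10}$.

For upper bounds, Byrne and Tait [7] obtained the exponent $1-2/(3k)$ in general and $1-1/k$ for $k=3,5$. For even $k$, the exponent $1-1/k$ follows by combining a reduction in [5] with a recent theorem of Lindzey [8]. A short rank argument gives it for all $k$; the new cases are the odd $k\ge7$.

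**Theorem 3.** For every fixed $k\ge2$, $\;H_n(C_{2k})\le n^{(1-1/k)n}e^{O(n)}$.

### Method

The proof of Theorem 1 uses two ideas from [2, 3]: repeatedly pairing up structures of equal size, and finding a cycle at the first structure whose orientation differs in two paths.

The new construction places certain pairs of vertices at distance $2$ if they have the same colour, and at distance $2k-1$ otherwise. This raises two problems. The resulting shapes have gaps, yet they must tile the path exactly. Also, the two subpaths of lengths $2$ and $2k-1$ must be internally disjoint. Lemma 6 solves the tiling problem in a way that also forces disjointness.

## 2. Odd cycles

Since $\operatorname{bip}(2m+2)=\operatorname{bip}(2m+1)$, we may assume that $n$ is odd and large. Call a colouring $u:[n]\to\{0,1\}$ *balanced* if it has $(n+1)/2$ zeros. There are $\operatorname{bip}(n)$ balanced colourings, and we construct a path $P_u$ for almost all of them.

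Put $t=2k-1$, and let $J\ge2$ be the least integer with $2^J>k$.

### 2.1 Rails, pieces and transcripts

Given any colouring $u$, run the following procedure. At level $j$ it has a list of *rails*, each a monochromatic sequence of $2^j$ vertices. The list at level $0$ is $(1),(2),\dots,(n)$.

At level $j$, pair the first rail with the second, the third with the fourth, and so on. If the list has odd length, its last rail is *left over*. Each pair

$$
q=(A,B),\qquad A=(a_1,\dots,a_h),\quad B=(b_1,\dots,b_h),\quad h=2^j,
$$

is a *query*, with *roots* $a_1$ and $b_1$. Its answer is "same" or "opposite", according to the colours of $A$ and $B$.

- If the answer is "same", append the rail $(a_h,\dots,a_1,b_1,\dots,b_h)$ to the list at level $j+1$.
- If the answer is "opposite", then $q$ becomes a *piece* of level $j$ and *height* $h$. It takes no further part in the procedure.

The *transcript* of $u$ is the sequence of answers, taken level by level. Each query is determined by the earlier answers. A level $j$, or a query or piece of that level, is *low* if $j<J$, that is, if $2^j\le k$. Otherwise it is *high*.

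In each list, every vertex of an earlier rail is smaller than every vertex of a later rail. The same therefore holds for the queries of any one level.

The union of the leftover rails is the *remainder*. The pieces and the remainder partition $[n]$.

**Lemma 4.** If $u$ is balanced, the leftover rails have lengths $1,2,4,\dots,2^i$ for some $i\ge0$. The longest has colour $0$, and all the others have colour $1$.

*Proof.* Every piece has equally many vertices of the two colours, so the remainder has exactly one more zero than ones. The leftover lengths are distinct powers of two. If the largest is $2^i$, the others sum to at most $2^i-1$. Their signed sum can equal $+1$ only in the stated way. ∎

For balanced $u$, order the remainder as follows. Put the longest rail on positions $0,2,\dots,2^{i+1}-2$. Put the other rails, concatenated in order of increasing length, on the odd positions in between. This order depends only on the transcript.

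Define a graph $F$ on $[n]$, also depending only on the transcript, whose edges are:

- the consecutive pairs of the remainder;
- all pairs of vertices inside a low piece;
- the pairs $a_ib_{i'}$ with $|i-i'|\le1$ in each high piece $(A,B)$.

The maximum degree of $F$ is less than $2k$.

### 2.2 Good transcripts

Set

$$
r=2t,\qquad K=6Jr^J,\qquad G=\lfloor n^{0.9}\rfloor,\qquad w=\frac{n}{KG}.
$$

Split $[n]$ into $KG$ consecutive intervals of size $\lfloor w\rfloor$ or $\lceil w\rceil$, called *cells*. Group the cells into $K$ *sections* of $G$ consecutive cells, numbered $0,\dots,K-1$ from left to right. A *labelling* assigns the labels $1,\dots,G$ bijectively to the cells of each section.

A rail, query or piece is *located* in the cell of its largest vertex. Write $s(X)$ for the number of the section in which $X$ is located, and $s(x)$ for the number of the section containing a vertex $x$. A cell is *near* $x$ if it is the cell containing $x$ or the next cell.

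Given a labelling, the transcript of a balanced colouring is *good* if it satisfies the following conditions.

- **(G1)** For every low level $j$ and every cell, the number of level-$j$ pieces located in that cell is within $w^{3/4}$ of $w/4^{j+1}$.
- **(G2)** Every rail has at most $n^{0.8}$ vertices.
- **(G3)** If $xy\in E(F)$ and $|s(x)-s(y)|\ge2$, then no cell near $x$ has the same label as a cell near $y$.

Under (G1), a query of each low level is located in every cell. Since the queries of one level are ordered, we obtain:

> **(N)** If $x$ is a vertex of a low query or low piece $X$, then $X$ is located in a cell near $x$. In particular, $s(X)-s(x)\in\{0,1\}$.

**Lemma 5.** For some labelling, all but $O(n^{-1/10})\operatorname{bip}(n)$ balanced colourings have good transcripts.

*Proof.* First let $u$ be uniform in $\{0,1\}^n$. Reversing the colour of the second rail of a query changes its answer and preserves all earlier answers. So each answer is a fair coin, conditionally on the earlier ones.

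Suppose that $R$ rails of level $j$ are located in a given cell. They are consecutive in their list, so the number of level-$j$ queries located there is within $1$ of $R/2$. Each of these queries independently becomes a piece or a rail of level $j+1$, located in the same cell. By Hoeffding's inequality, both counts are within $w^{2/3}+1$ of $R/4$, except with probability $\exp(-\Omega(w^{1/3}))$. Since $w=\Theta(n^{0.1})$, induction on $j<J$ and a union bound over the cells show that (G1) fails with probability $O(1/n)$.

The expected number of level-$j$ rails is at most $n/4^j$. Taking the least $j$ with $2^j>n^{0.8}$ shows that (G2) fails with probability at most $n^{-0.6}$. As $\operatorname{bip}(n)=\Theta(2^n/\sqrt n)$, the number of colourings violating (G1) or (G2) is

$$
O(2^nn^{-0.6})=O(n^{-0.1})\operatorname{bip}(n).
$$

Now fix a balanced colouring satisfying (G2), and choose the labelling uniformly at random. An edge of $F$ between different sections lies in the remainder or in a piece that meets more than one section. Each level has at most $K$ such pieces, because its pieces are ordered. Summing over the levels and using (G2), we find that there are $O(n^{0.8})$ such edges.

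If $|s(x)-s(y)|\ge2$, a cell near $x$ and a cell near $y$ lie in different sections, so they have the same label with probability $1/G$. Thus (G3) fails with probability $O(n^{0.8}/G)=O(n^{-0.1})$. Averaging over labellings proves the lemma. ∎

Fix such a labelling from now on.

### 2.3 Packing the low pieces

A *block* of type $(\alpha,\beta)$ is an interval of $2(\alpha+\beta)$ positions. Number them from $0$, and divide them into pairs, called *slots*, which form two *bins*:

$$
\text{first bin: }\ (2i,\;2i+2\beta+1),\quad 0\le i<\alpha;
$$

$$
\text{second bin: }\ (2i+1,\;2i+2\alpha),\quad 0\le i<\beta.
$$

These slots partition the block. The *offset* of a bin is the distance between the two positions of any of its slots. The two offsets are $2\beta+1$ and $2\alpha-1$.

We use two kinds of block.

- A *standard block* has type $(k,k-1)$. It has $t$ slots, and both offsets equal $t$.
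- A *special block* has type $(k,k-2)$ if $k$ is even, and type $(k-1,k-1)$ if $k$ is odd. It has $t-1$ slots. One bin has offset $t-2$ and an even number of slots; we always fill it with pieces of height $2$. The other bin, possibly empty, has offset $t$; we always fill it with pieces of height $1$.

A piece of height $h$ occupies $h$ consecutive slots of one bin. One of its rails goes on the left positions of these slots, root first. The other goes on the right positions, root first if the offset is $t$, and root last if the offset is $t-2$. Either rail may be the left one, so the piece has two *orientations*. In all cases:

> **(R)** If $p$ is the first position of a low piece, its roots are at $p$ and $p+t$. Changing the orientation exchanges the roots.

For example, let $k=3$. A piece $((a_1,a_2),(b_1,b_2))$ and three pieces $(x,x')$, $(y,y')$, $(z,z')$ of height $1$ fill a standard block as

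$$
a_1\;\;y\;\;a_2\;\;z\;\;x\;\;b_1\;\;y'\;\;b_2\;\;z'\;\;x'.
$$

For a nonzero integer $d$, define

$$
\phi(d)=\begin{cases}
\max\{i: r^i\text{ divides }d/(2J)\}&\text{if }2J\mid d,\\
j&\text{if }d\equiv j\pmod{2J}\text{ with }1\le j<J,\\
0&\text{otherwise.}
\end{cases}
$$

This function does not depend on the transcript.

**Lemma 6.** The low pieces of a good transcript can be packed into standard and special blocks, leaving no empty slot, so that any two distinct pieces $X,Y$ in one block satisfy:

1. $X$ and $Y$ are located in cells with the same label;
2. $s(Y)-s(X)=3d$ for a nonzero integer $d$, and the level of $X$ is $\phi(d)$.

*Proof.* **Pools.** Write each section number uniquely as

$$
e+3(v+2Jx),\qquad 0\le e<3,\quad 0\le v<2J,\quad 0\le x<r^J,
$$

and call $(e,v,x)$ its coordinates. A *$j$-line* is a set of $r$ values of $x$ whose base-$r$ expansions differ only in the digit of $r^j$. For each $j<J$ there are $r^{J-1}$ such lines; number them arbitrarily.

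Fix a label $\lambda$, values $e$ and $v$, and a line number $i$. Let the *pool* $\Pi_j$ consist of the level-$j$ pieces located in cells of label $\lambda$ in the $r$ sections with coordinates

$$
(e,\;(v-j)\bmod 2J,\;x),\qquad x\text{ on the $i$th $j$-line}.
$$

As $(\lambda,e,v,i)$ and $j$ vary, the pools partition the low pieces. We pack each family $\Pi_0\cup\dots\cup\Pi_{J-1}$ separately. We will ensure that each block uses at most one pool besides $\Pi_0$, and contains no two pieces located in the same cell.

Such a packing has property 1. For property 2, the difference $s(Y)-s(X)$ is a multiple $3d$ of $3$ because $e$ is fixed, and there are three cases.

- If $X,Y\in\Pi_j$, then $d=2Jcr^j$ with $0<|c|<r$. Hence $\phi(d)=j$.
- If $X\in\Pi_j$ with $j\ge1$ and $Y\in\Pi_0$, then $d\equiv j\pmod{2J}$. Hence $\phi(d)=j$.
- If $X\in\Pi_0$ and $Y\in\Pi_j$ with $j\ge1$, then $d\equiv2J-j\pmod{2J}$. Hence $\phi(d)=0$.

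**Filling the blocks.** First ignore the condition on distinct cells. By (G1), the total height of $\Pi_j$ is $(1+o(1))rw/2^{j+2}$.

Let $S$ be the total height of all $J$ pools. Choose $b\in\{0,\dots,t-1\}$ with $b(t-1)\equiv S\pmod t$, and fill $b$ special blocks from $\Pi_0$ and $\Pi_1$.

For each $1\le j<J$, put the remaining pieces of $\Pi_j$ into new standard blocks, as many as fit in each block. Every such block, except possibly the last, is more than half full. Indeed, if $2^j\le k-1$ then both bins are more than half full, and if $2^j=k$ then $k$ of the $2k-1$ slots are full. The total number of empty slots is therefore at most

$$
\sum_{j=1}^{J-1}(1+o(1))\frac{rw}{2^{j+2}}+O(1)=\bigl(1-2^{1-J}+o(1)\bigr)\frac{rw}4.
$$

There are $(1+o(1))rw/4$ unused pieces in $\Pi_0$, which is enough to fill these slots. The number of pieces of $\Pi_0$ then left is congruent to $S-b(t-1)\equiv0\pmod t$. They fill further standard blocks exactly.

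**Using distinct cells.** Pieces of one pool have the same height, so we may permute them among their places. Fix $j$. Suppose that block $D$ has $m_D\le t$ places for pieces of $\Pi_j$, and that cell $C$ supplies $n_C$ of these pieces. By (G1),

$$
n_C=(1+o(1))|\Pi_j|/r\le|\Pi_j|/t.
$$

The matrix $\bigl(n_Cm_D/|\Pi_j|\bigr)_{C,D}$ therefore has entries in $[0,1]$, row sums $n_C$ and column sums $m_D$. By the integrality theorem for network flows, some $0$–$1$ matrix has the same row and column sums. This matrix distributes the pieces so that no block receives two from one cell. ∎

### 2.4 The paths

For each good transcript, fix one layout of the positions $0,\dots,n-1$:

- first the remainder, in the order defined after Lemma 4;
- then the blocks of a packing given by Lemma 6;
- then the high pieces, each on an interval of its own.

The two orientations of a high piece are

$$
a_1b_1a_2b_2\cdots a_hb_h\qquad\text{and}\qquad b_1a_1b_2a_2\cdots b_ha_h.
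$$

In every piece, one rail occupies even positions and the other occupies odd positions. Given a balanced colouring $u$ with a good transcript, orient each piece so that its rail of colour $0$ occupies even positions. Let $P_u$ be the Hamiltonian path that visits the vertices in order of position.

By Lemma 4, $u(x)$ is the parity of the position of $x$ for every vertex $x$, including those of the remainder. Also, consecutive vertices of any rail formed during the procedure are two positions apart, and the positions along a rail are monotone.

Theorem 1 follows from Lemma 5 and the next proposition.

**Proposition 7.** If $u\ne u'$ are balanced colourings with good transcripts, then $P_u\cup P_{u'}$ contains $C_{2k+1}$.

*Proof.* Write $P=P_u$ and $Q=P_{u'}$.

**Case 1: the transcripts are equal.** The layouts agree, so some piece has different orientations in $P$ and $Q$. Among such pieces, choose $(A,B)$ with the smallest first position $p$. Position $p-1$ belongs to the remainder or to a piece that starts earlier. It therefore holds the same vertex $z$ in both paths.

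Suppose that the piece is low. By (R), the root at position $p$ in $P$ is at position $p+t$ in $Q$. This root is adjacent to $z$ in $P$, and is at distance $t+1=2k$ from $z$ in $Q$. This gives $C_{2k+1}$.

Suppose that the piece is high. Then $P\cup Q$ contains the two disjoint $k$-vertex paths $a_1b_2a_3\cdots$ and $b_1a_2b_3\cdots$. Together with the edges $za_1$, $zb_1$ and $a_kb_k$, they form $C_{2k+1}$.

**Case 2: the transcripts differ.** At the first differing answer, both procedures ask the same query $q=(A,B)$. Say that the answer is "same" for $u$ and "opposite" for $u'$. Then

$$
\operatorname{dist}_P(a_i,b_{i'})=2(i+i'-1), \tag{1}
$$

while $q$ is a piece in $Q$.

Suppose that $q$ is high. By the symmetry of (1), we may assume that $Q$ contains $a_1b_1a_2b_2\cdots$. Take $i=\lceil(k+1)/2\rceil$ and $i'=\lfloor(k+1)/2\rfloor$. Then $a_ib_{i'}$ is an edge of $Q$ whose ends are at distance $2k$ in $P$. This gives $C_{2k+1}$.

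Suppose finally that $q$ is low. By (1), $P$ contains a subpath $a_1\,y\,b_1$. The vertex $y$ is not in $A\cup B$, since its position in $P$ has the other parity. By (R), the subpath of $Q$ between $a_1$ and $b_1$ has length $2k-1$. It suffices to show that this subpath avoids $y$.

Assume that it contains $y$. Then in $Q$ the vertex $y$ belongs to a low piece $Y'\ne q$ in the same block as $q$. We distinguish two possibilities for $y$ in $P$.

*(a) In $P$, the vertices $a_1$ and $y$ lie in the same piece, or both lie in the remainder.* Then $a_1y$ is an edge of the graph $F$ of $u$. By (N), applied to $u'$, the piece $q$ is located near $a_1$ and the piece $Y'$ is located near $y$. By Lemma 6, these two cells have the same label, and $|s(Y')-s(q)|\ge3$. Hence $|s(y)-s(a_1)|\ge2$. This contradicts (G3) for $u$.

*(b) Otherwise.* In $P$, the vertices $a_1$ and $b_1$ lie in a common piece or both lie in the remainder. High pieces and the remainder occupy intervals, and $y$ lies between $a_1$ and $b_1$. So $a_1$ and $b_1$ lie in a low piece $X$, and $y$ lies in another piece $Y$ of the same block. One rail of $X$ contains $A\cup B$, so

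$$
\operatorname{level}(X)>\operatorname{level}(q). \tag{2}
$$

Applying (N) to the largest vertex of $q$ gives $s(X)-s(q)\in\{0,1\}$. Applying it to $y$ in both transcripts gives $|s(Y)-s(Y')|\le1$. Thus the integers

$$
s(Y)-s(X)\qquad\text{and}\qquad s(Y')-s(q)
$$

differ by at most $2$. By Lemma 6 both are multiples of $3$, so both equal the same number $3d$. Lemma 6 now gives $\operatorname{level}(X)=\phi(d)=\operatorname{level}(q)$, contradicting (2). ∎

## 3. Even cycles: proof of Theorem 2

Use $\{0,\dots,n-1\}$ for both the vertices and the positions. For a path $P$, let $P(i)$ be its vertex at position $i$, and let $P[i,j]$ be its subpath on positions $i,\dots,j$.

Choose a span $\tau$ and a set $L$ of positions as follows.

- If $k$ is odd, let $\tau=k$, and let $L$ consist of the even $p$ with $2\le p<n-\tau$.
- If $k$ is even, let $\tau=k-1$, and let $L$ consist of the positions $p<n-\tau$ whose residue modulo $2k-2$ lies in $\{1,\dots,k-2\}$.

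In both cases $L\cap(L+\tau)=\emptyset$ and $|L|=\gamma_kn-O(1)$.

For each permutation $\pi$ of $L$ that preserves residues modulo $2k$, define

$$
P_\pi(p)=\pi(p),\qquad P_\pi(p+\tau)=\pi(p)+\tau\qquad(p\in L),
$$

and put $P_\pi(i)=i$ at all other positions. This is a Hamiltonian path, and

$$
P_\pi(i)\equiv i\pmod{2k}\quad\text{for all }i. \tag{3}
$$

The number of these paths is at least $|L|!/(2k)^{|L|}=n^{\gamma_kn}e^{-O(n)}$. We show that the union of any two of them, $P$ and $Q$, contains $C_{2k}$.

Let $p$ be the least element of $L$ with $P(p)\ne Q(p)$. The pair of vertices at positions $p,p+\tau$ in $P$ is at positions $p',p'+\tau$ in $Q$, for some $p'\in L$. Minimality of $p$ gives $p'>p$, and then (3) gives $p'\ge p+2k$.

Each of the positions $p-1$ and $p+k-2$ is either fixed or belongs to an earlier pair. So $P$ and $Q$ agree at both. Put $v=P(p+k-1)$.

**Case 1: $v=Q(p'+k-1)$.** This always holds when $k$ is even, because then $\tau=k-1$. The paths

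$$
Q[p-1,\,p+k-2]\qquad\text{and}\qquad Q[p',\,p'+k-1]
$$

are disjoint and have $k$ vertices each. The edge $P(p-1)P(p)$ joins their first vertices, and the edge $P(p+k-2)P(p+k-1)$ joins their last vertices. This gives $C_{2k}$.

**Case 2: $v\ne Q(p'+k-1)$.** Now $k$ is odd and $\tau=k$. The paths $P$ and $Q$ agree at every odd position up to $p+k-2$, including $p+1$. Consider the disjoint paths

$$
Q_1=Q[p+1,\,p+k-2],\qquad Q_2=Q[p',\,p'+k],
$$

which have $k-2$ and $k+1$ vertices respectively. Among their positions, only $p'+k-1$ is congruent to $p+k-1$ modulo $2k$. By (3) and the case assumption, neither path contains $v$.

The ends of $Q_2$ are $P(p)$ and $P(p+k)$. Start at $P(p)$, step to $P(p+1)$, and follow $Q_1$ to $P(p+k-2)$. Then step to $v$, step to $P(p+k)$, and return along $Q_2$. This is a cycle on $(k-2)+1+(k+1)=2k$ vertices. ∎

## 4. Even cycles: proof of Theorem 3

We combine the reduction of Soltész [5] with a Haemers-type rank bound. For even $k$, Lindzey's theorem [8] gives the next lemma with the better bound $2^{N-1}$.

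**Lemma 8.** Let $k\ge2$, and let $\sigma_1,\dots,\sigma_m$ be permutations of $[N]$. If $\sigma_i^{-1}\sigma_j$ has a cycle of length $k$ whenever $i\ne j$, then $m\le4^N$.

*Proof.* Choose a complex number $\zeta\ne-1$ with $\zeta^k=-1$, and define

$$
M_{ij}=\sum_{S,T\subseteq[N]}\zeta^{|S|}\,\mathbf 1[\sigma_i(S)=T]\,\mathbf 1[\sigma_j(S)=T].
$$

This matrix is a sum of $4^N$ matrices of rank at most one. We have $\sigma_i(S)=\sigma_j(S)$ exactly when $S$ is a union of cycles of $\sigma_i^{-1}\sigma_j$. Therefore

$$
M_{ij}=\prod_{c}\bigl(1+\zeta^{|c|}\bigr),
$$

where $c$ runs over these cycles. The off-diagonal entries vanish, and the diagonal entries equal $(1+\zeta)^N\ne0$. So $m=\operatorname{rank}M\le4^N$. ∎

*Proof of Theorem 3.* By monotonicity we may assume that $n=kN$. Take a family of Hamiltonian paths with $C_{2k}$ in every pairwise union. Orient each path and cut it into $N$ consecutive segments of $k$ vertices. Record the set of directed segments, together with each segment's index modulo $3$. There are at most $3^Nn!/N!$ possible records.

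Consider the paths with one fixed record. Each defines a permutation of the segments, which sends every segment to its successor and the last segment to the first.

Give *type* $i\in\mathbb Z_3$ to the last vertices of the segments of residue $i$ and to the first vertices of the segments of residue $i+1$. An edge between segments preserves type. Traversing a segment forwards increases the type by one.

Let $C$ be a $2k$-cycle in the union of two of these paths. Internal vertices of segments have degree two in the union, so if $C$ uses an edge of a segment, it uses the whole segment. Thus $C$ uses at most two segments.

The total change of type around $C$ is zero modulo $3$, so $C$ cannot use exactly one segment. If it uses two, they contain all its vertices. Each of the two remaining edges then joins a last vertex to a first vertex, so both segments are traversed in the same direction. The change of type is $\pm2$, which is again impossible.

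Hence $C$ consists of edges between segments, taken alternately from the two paths. It gives a $k$-cycle in $\sigma^{-1}\sigma'$, where $\sigma$ and $\sigma'$ are their successor permutations. By Lemma 8, each record belongs to at most $4^N$ paths, and so

$$
H_n(C_{2k})\le12^N\frac{n!}{N!}=n^{(1-1/k)n}e^{O(n)}.\qquad∎
$$

## 5. What remains open

Theorem 1 does not give the exact equality $H_n(C_{2k+1})=\operatorname{bip}(n)$ conjectured in [2]. The construction omits a vanishing fraction of the colourings, including those with too few pieces of height $1$ for Lemma 6.

For even cycles with $k\ge3$, the lower exponent $\gamma_k$ and the upper exponent $1-1/k$ still differ. The first case to decide is whether $H_n(C_6)=n^{n/2+o(n)}$.
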